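\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,bm}

\newcommand{\R}{\mathbb R}
\newcommand{\vc}[1]{\bm{#1}}
\newcommand{\ha}{\mathcal H}
\newcommand{\Q}{\mathcal Q}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\El}{E_{\mathrm{loop}}}
\newcommand{\EKP}{E_{\mathrm{KP}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Mountain pass solutions of the Kirchhoff--Plateau problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
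A closed elastic rod spanned by a soap film can have several stable shapes. We prove that, whenever two configurations are separated by an energy barrier, the system has an equilibrium whose energy is the height of the barrier. The film is attached to the midline of a self-repelling Kirchhoff rod. Its topology is unrestricted, and it may contain junctions. The film that we obtain is a smooth minimal surface outside a set of dimension at most one, and we describe its tangent cones. Unless the equilibrium is linearly stable, its Morse index is one, and the film has multiplicity one and obeys Plateau's laws at every point off the rod. For a rigid wire, this gives a counterpart of the theorem of Morse, Tompkins, and Shiffman for films with triple curves and tetrahedral points.
\end{abstract}

\section{Introduction}

A wire that bounds two stable minimal surfaces should bound a third one, sitting on the pass between them. For disks, this was proved in 1939 by Morse \& Tompkins \cite{MT} and Shiffman \cite{Sh}. Jost \& Struwe \cite{JS} treated surfaces of higher genus. De Lellis \& Ramic \cite{DR} and Montezuma \cite{Mo} used the min--max theory of Almgren and Pitts \cite{Pi} to obtain embedded solutions for contours lying on the boundary of a convex domain.

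These results concern surfaces without junctions. Real films, however, meet in threes along curves, and those curves meet in fours at tetrahedral points. Taylor \cite{Ta} established these laws of Plateau for the minimal sets of Almgren \cite{Alm}. Such sets were constructed by Brakke \cite{Br}, Harrison \& Pugh \cite{HP}, De Lellis, Ghiraldin \& Maggi \cite{DGM}, and Tissot \cite{Ti}, among others. All of these constructions proceed by minimization, and we know of no min--max theorem for films with Plateau singularities.

The question is even more natural when the wire is flexible, since surface tension then causes buckling, as shown by Giomi \& Mahadevan \cite{GM} and Giusteri, Franceschini \& Fried \cite{GFF}. Giusteri, Lussardi \& Fried \cite{GLF} studied global minimizers for a Kirchhoff rod spanned by a film of arbitrary topology. They posed the existence of unstable solutions as an open problem, and expected that the classical methods would not easily apply. Their functional depends only on the rod, the film having been minimized out. This reduction is not suited to saddle points: at a shape that bounds two least-area films, a generalized critical point may balance the rod against an average of the two films, and against neither one.

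We develop a min--max theory in which the rod and the film both vary. Our main result, Theorem~\ref{thm:main}, states that the height of every energy barrier is attained by an equilibrium of Morse index at most one. Its film is smooth outside a set of dimension at most one, and its tangent cones are dual to convex polytopes whose faces are made of equilateral triangles. If the equilibrium is linearly unstable, or if the rod has total curvature less than $4\pi$, the film obeys Plateau's laws exactly. We use the slender model of \cite{GM,GFF}, in which the film is attached to the midline, and we exclude self-crossing by a repulsive energy. Thick rods in self-contact are not treated.

The usual regularity theory for min--max surfaces glues stable replacements by unique continuation, which is not available across junctions. We proceed differently. Along a path, we allow the film to jump arbitrarily inside balls of a fixed radius $r$. A combinatorial argument, modeled on those of Pitts \cite{Pi} and Colding \& De Lellis \cite{CD}, then gives a single film that minimizes area at scale $r$ outside one small ball, so that Taylor's theorem applies to it. These films may degenerate as $r\to0$. We control the degeneration by a stability inequality due to Wang \cite{Wa}, and we show that it does not occur if the limit has a direction of instability. The idea that an instability can pay for a local change of topology appears, for smooth surfaces, in the work of Ketover, Marques \& Neves \cite{KMN}. Index bounds for smooth min--max surfaces are due to Marques \& Neves \cite{MN}.

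The problem is formulated in Section~\ref{sec:form}. Section~\ref{sec:limits} contains the facts about limits of films that we need, and the existence theorem is proved in Section~\ref{sec:exist}.

\section{Formulation of the problem}\label{sec:form}

\subsection{Energy of the bounding loop}

As in \cite{GLF}, the shape of a rod of length $L$ is a triple $w=(\kappa_1,\kappa_2,\omega)$ of flexural and twist densities in $H:=L^2([0,L];\R^3)$. Let $\hat w$ be the skew matrix with these entries below the diagonal. The material frame $R[w]$, the tangent $\vc t[w]$, and the midline $\vc x[w]$ are defined by
\[
R'=R\hat w,\qquad R(0)=I,\qquad \vc t=Re_1,\qquad \vc x(s)=\int_0^s\vc t\,.
\]
We fix a rotation $R_*$ about $e_1$. We denote by $\Q$ the set of shapes such that $\vc x(L)=0$, $R(L)=R_*$, and the midline is an embedded closed curve $\Gamma=\Gamma[w]$. The identity
\begin{equation}\label{eq:frame}
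R[w+h]=SR[w],\qquad\text{where}\quad S'=S\,R[w]\,\hat h\,R[w]^T,\quad S(0)=I,
\end{equation}
shows that $R[w+h]$ is a smooth function of $(R[w],h)\in C^0\times H$. To first order, $h$ rotates the frames by an arbitrary $W^{1,2}$ vector field $\theta$ with $\theta(0)=0$, and changes the end conditions by $(\int_0^L\theta\times\vc t,\theta(L))$. This map is onto $\R^6$, because $\vc t$ is not constant. Hence $\Q$ is a submanifold of $H$ of codimension six.

The energy of the loop is
\[
\El(w):=\frac12\int_0^L(w-\bar w)\cdot\mathsf B(w-\bar w)\,ds+G(\vc x[w],R[w]).
\]
Here $\bar w\in H$, and $\mathsf B(s)$ is a bounded, measurable, symmetric, and uniformly positive definite stiffness matrix. The potential $G\ge0$ is smooth on the open subset of $C^1\times C^0$ where the closed curve $\vc x$ is an embedding. We assume that $G\to\infty$ along sequences of framed unit-speed curves that converge to a curve with a double point. For example, $G$ may be the sum of a gravitational energy and any positive multiple of
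\[
\iint\frac{\dist(s,s')^2}{|\vc x(s)-\vc x(s')|^2}\,ds\,ds',
\]
the distance being taken in $\R/L\mathbb Z$. Weak convergence of shapes implies uniform convergence of frames. Therefore each set $\Q_M:=\{w\in\Q:\El(w)\le M\}$ is weakly compact, and its midlines form a $C^1$-compact family of embeddings.

\subsection{Energy of the liquid film and the spanning condition}

We describe films by covering spaces, following Brakke \cite{Br}. Let $\pi$ be a covering of $\R^3\setminus\Gamma$ with at most countably many sheets, and let $u$ be a measurable section of $\pi$. On a simply connected open subset of $\R^3\setminus\Gamma$, the section is a partition into \emph{phases}, one for each sheet. The \emph{film} $J_u$ is the set of points of $\R^3\setminus\Gamma$ at which no phase has density one. If $\ha^2(J_u)<\infty$, Federer's criterion shows that the phases locally form a Caccioppoli partition. Up to a null set, $J_u$ is then the union of their reduced boundaries \cite[Theorem 4.17]{AFP}.

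Let $D:=B_L(0)$. A \emph{configuration} is a triple $a=(w,\pi,u)$, taken up to isomorphism of coverings, with $w\in\Q$, $J_u\subset\overline D$, and $\ha^2(J_u)<\infty$. In units in which twice the surface tension equals one, its energy is
\[
E(a):=\El(w)+\ha^2(J_u).
\]

The universal covering encodes the spanning condition of \cite{GLF}. Indeed, a closed set that meets every noncontractible loop in $\R^3\setminus\Gamma$ contains the film of a section, since each component of its complement lifts. Conversely, sections of least area give closed spanning sets \cite{Ti}. The slender version of the functional of \cite{GLF} is thus
\[
\EKP(w):=\inf\{E(w,\pi,u):\pi\text{ is the universal covering}\}.
\]

\subsection{Equilibria}

We use two-dimensional varifolds, for which we refer to Simon \cite{Si}. The \emph{profile} of a configuration is the pair $(w,V)$, where $V$ is $J_u$ with multiplicity one. For any shape $w$ and varifold $V$, we set $E(w,V):=\El(w)+\|V\|(\R^3)$.

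\begin{defn}
An \emph{equilibrium} is a pair $(w,V)$, with $w\in\Q$ and $V$ an integral varifold with compact support in $D$, for which there is a line force $\vc f$ with $|\vc f|\le1$ and $\vc f\cdot\vc t=0$ such that
\[
\delta V(X)=-\int_0^L\vc f\cdot X(\vc x)\,ds,\qquad d\El(w)[h]=\int_0^L\vc f\cdot d\vc x[h]\,ds
\]
for all $C^1$ vector fields $X$ and all $h$ tangent to $\Q$ at $w$.

Its \emph{Morse index} is the supremum of the integers $n$ with the following property. There is a smooth family, indexed by $y$ near $0\in\R^n$ and starting at $(w,\id)$, of shapes $w_y\in\Q$ and $C^1$ diffeomorphisms $\phi_y$ with $\phi_y\circ\vc x[w]=\vc x[w_y]$, such that $E(w_y,\phi_{y\#}V)$ has negative definite Hessian at $0$.
\end{defn}

The first equation says that the film is stationary off the rod and pulls on it with force $\vc f$. The second is the weak form of Kirchhoff's equations with that load.

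Let $P$ be a convex polytope in $\R^3$ of dimension one, two, or three. We denote by $C_P$ the varifold formed by the normal cones of the edges of $P$, each with multiplicity equal to the length of the edge. The segment, the equilateral triangle, and the regular tetrahedron with unit edges give the plane and Plateau's cones $Y$ and $T$.

\begin{defn}
The polytope $P$ is \emph{equilateral} if its edges have integer lengths and the angles of its two-dimensional faces are $60^\circ$ or $120^\circ$. A polygon counts as a face of itself. Such faces are tiled by unit equilateral triangles.

A \emph{Plateau film} in an open set is a relatively closed subset that is stationary with multiplicity one and that, near each of its points, is the image of a plane, $Y$, or $T$ under a $C^{1,\beta}$ diffeomorphism whose differential at the origin is an isometry.
\end{defn}

Away from tetrahedral points, the triple curves of a Plateau film are smooth and its faces are smooth up to them \cite{KNS}. We write $\nu$ for a unit normal of the faces and $A$ for their second fundamental form.

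\subsection{The mountain pass problem}

A \emph{motion} of $(w,\pi,u)$ is a path of configurations $(w_t,\phi_t\circ\pi,u\circ\phi_t^{-1})$, $0\le t\le1$. Here $(w_t,\phi_t)$ is continuous in $H\times C^1$ and starts at $(w,\id)$, and each $\phi_t$ is a diffeomorphism, equal to the identity outside $D$, with $\phi_t\circ\vc x[w]=\vc x[w_t]$. The \emph{size} of the motion is $\sup_t(\|w_t-w\|+\|\phi_t-\id\|_{C^1})$.

The topology of the film changes through \emph{$r$-jumps}. An $r$-jump keeps $w$ and $\pi$, and modifies $u$ inside a closed ball of radius $r$. An \emph{$r$-path} is a finite concatenation of motions and $r$-jumps.

\begin{defn}
Given configurations $a_0$ and $a_1$, let $c_r$ be the infimum, over all $r$-paths joining them, of the maximum of $E$ along the path. As $r\downarrow0$, $c_r$ increases to a limit $c$. We say that $a_0$ and $a_1$ are \emph{separated by a barrier of height $c$} if
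\[
\max\{E(a_0),E(a_1)\}<c<\infty.
\]
\end{defn}

The next two lemmas provide the paths used in our constructions.

\begin{lem}\label{lem:bridge}
For each $M$ there are $s_0,C_0>0$ such that the following hold for $w\in\Q_M$ and $r\le s\le s_0$.
\begin{enumerate}
\item[(i)] Given a configuration $(w,\pi,u)$ and a closed ball $B$ of radius $r$, a jump in $B$ leads to a film of area at most $\ha^2(J_u\setminus B)+C_0r^2$.
\item[(ii)] Two configurations with the same $w$ and $\pi$, whose sections agree outside $n$ balls of radius $s$, are joined by an $r$-path on which $E$ exceeds the larger of their energies by at most $nC_0s^2$.
\end{enumerate}
\end{lem}

\begin{proof}
If $s_0$ is small, a ball of radius $4s$ either misses $\Gamma$ or lies in a cylinder in which $\Gamma$ is a graph of small slope over the axis. Cut the cylinder along the surface swept by translating $\Gamma$ in one direction orthogonal to the axis. What remains is simply connected. Hence the ball carries a section $\sigma$ whose film has area at most $Cs^2$. Overwriting $u$ by $\sigma$ on a subset $W$ of the ball removes $J_u$ from the interior of $W$ and adds at most $J_\sigma\cup\partial W$. Taking $s=r$ and $W=B\cap D$ gives (i).

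For (ii), cover the first ball by a cube of side at most $4s$, made of cubes of side $r$. Overwrite their intersections with $D$ one at a time, in lexicographic order. Each step is an $r$-jump, and the boundary of the overwritten region always has area at most $Cs^2$. Repeat this for the other balls. The two sections agree outside $\overline D$, where they are continuous, so the procedure leads from either of them to the same section.
\end{proof}

Let $\mathcal Z_M$ be the set of pairs $z=(w,V)$ with $w\in\Q_M$, $\spt V\subset\overline D$, and $\|V\|(\R^3)\le M$. With weak convergence in both factors, it is a compact metrizable space.

\begin{lem}\label{lem:def}
Give $H\times C_c^\infty(D;\R^3)$ the norm $\|h\|+\|X\|_{C^2}$. There is a ball $\B$ about the origin of this space with the following properties. To $w\in\Q_M$ and $\zeta=(h,X)\in\B$ there correspond a shape $w^\zeta\in\Q$ and a diffeomorphism $\phi^\zeta$, equal to the identity outside $D$. They depend continuously on $(w,\zeta)$ and satisfy
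\[
w^0=w,\qquad\phi^\zeta\circ\vc x[w]=\vc x[w^\zeta],\qquad\|\phi^\zeta-\id\|_{C^1}\le C\|\zeta\|\le\tfrac12.
\]
For $z=(w,V)\in\mathcal Z_M$, the functions $e_z(\zeta):=E(w^\zeta,\phi^\zeta_\#V)$ satisfy the following.
\begin{enumerate}
\item[(i)] They are uniformly bounded in $C^3(\B)$. A motion in $\mathcal Z_M$ changes $e_z$ in $C^2(\B)$ by an amount that tends to zero, uniformly, with the size of the motion.
\item[(ii)] On each finite-dimensional subspace, $e_z-e_z(0)$ depends continuously in $C^2$ on $z\in\mathcal Z_M$.
\item[(iii)] If $\nabla_he_{z_k}(0)\to0$ in $H$, the shapes $w_k$ have a strongly convergent subsequence.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:frame} and the implicit function theorem, for small $h$ there is a unique small $q$, normal to $\Q$ at $w$, with $w^\zeta:=w+h+q\in\Q$. The correction $q$ is a smooth function of $h$ and of $R[w]$, and $R[w]$ ranges in a compact subset of $C^0$.

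Near a given midline, choose smooth fields $\vc n_1,\vc n_2$ that complete its tangent to a basis. For every $C^1$-close midline $\vc x$, the map $(s,y)\mapsto\vc x(s)+y_1\vc n_1(s)+y_2\vc n_2(s)$ gives $C^1$ coordinates on a tube of uniform radius. Extend a function of $s$ by multiplying it by a cutoff in $y$. A partition of unity on the compact set of midlines then yields uniformly bounded linear extension operators $\Ext_w:C^1(\R/L\mathbb Z)\to C^1_c(D)$, with $\Ext_wg$ continuous in $(\vc x[w],g)\in C^1\times C^1$. Set
\[
\phi^\zeta:=\id+X+\Ext_w\big(\vc x[w^\zeta]-\vc x[w]-X\circ\vc x[w]\big).
\]
The argument of $\Ext_w$ and its derivatives in $\zeta$ are bounded in $W^{2,2}$, hence precompact in $C^1$. So $\phi^\zeta$ and its first three derivatives in $\zeta$, in unit directions, range in a compact subset of $C^1(\overline D)$ and are uniformly continuous in $R[w]$. This gives (i). It also gives (ii), because $e_z-e_z(0)$ depends on $w$ only through $R[w]$ and the term $\int(w-\bar w)\cdot\mathsf B(h+q)$.

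Finally, $\nabla_he_z(0)$ is the tangential part of $\mathsf B(w-\bar w)+g$, where $g$ represents the derivatives of $G$ and of the area. These are uniformly bounded functionals composed with the compact operator $dR:H\to C^0$, which depends continuously on $R[w]$. Hence $g$ ranges in a compact subset of $H$. So does the normal part of $\mathsf B(w-\bar w)+g$, since the normal space is six-dimensional and depends continuously on $R[w]$. This proves (iii).
\end{proof}

For a configuration $a$ with profile $z$, we write $e_a:=e_z$, and we denote by $a^\zeta$ its image under $(w^\zeta,\phi^\zeta)$. A path in $\B$ thus gives a motion. At an equilibrium, the Hessian of the energy along a family depends only on the initial velocities, and does so continuously in $H\times C^1$. The velocities of the families above are dense among all admissible ones. Therefore the Morse index of $z$ is the index of $d^2e_z(0)$.

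\section{Limits of films}\label{sec:limits}

\subsection{Almost minimizing sequences}

\begin{lem}\label{lem:almost}
Let $\Omega\subset D$ be open. Consider configurations whose coverings have the same degree, whose midlines eventually miss each compact subset of $\Omega$, and whose films converge to a varifold $V$ that is stationary in $\Omega$. Let $d_k(B)$ be the supremum of the area that can be saved by modifying the $k$th section $u_k$ in $B$. Suppose that, for some $C_1$ and $s_1>0$,
\[
\limsup_kd_k(B)\le C_1s^4\qquad\text{for every closed ball $B\subset\Omega$ of radius $s<s_1$.}
\]
Then $V$ is a Plateau film $K$ in $\Omega$. Moreover, $K$ \emph{separates} every ball or spherical shell $O\Subset\Omega$: the two sides of each face of $K\cap O$ lie in different components of $O\setminus K$.
\end{lem}

\begin{proof}
The coverings are trivial over $O$. Number the phases of $u_k$ in $O$ by decreasing volume. By \cite[Theorem 4.19]{AFP}, a subsequence converges in measure to a Caccioppoli partition $v$. By lower semicontinuity, $\mu:=\|V\|\ge\ha^2|_{J_v}$ in $O$.

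Let $v'$ be a partition, using only labels of $v$, that agrees with $v$ outside a small ball $B_s\Subset O$. For almost every $t>s$, the area of $\{u_k\ne v\}\cap\partial B_t$ has lower limit zero. Replacing $u_k$ by $v'$ in $B_t$, we obtain
\begin{equation}\label{eq:comp}
\mu(B_t)\le\ha^2(J_{v'}\cap B_t)+C_1t^4.
\end{equation}
For $v'=v$, this says that the nonnegative measure $\mu-\ha^2|_{J_v}$ gives mass $O(t^4)$ to all small balls. Hence it vanishes. By Allard's rectifiability theorem, $V$ is $J_v$ with multiplicity one. By monotonicity, its density is at least one everywhere on $K:=\spt\mu$, so $K=J_v$ in $O$ up to a null set. The phases $W_i$ of $v$ can be taken to be unions of components of $O\setminus K$.

Let $\psi$ be a Lipschitz map that sends $B_s$ into itself and is the identity outside it. At $y\in O\setminus\psi(K)$, the degrees $\deg(\psi,W_i,y)$ are locally constant, only finitely many are nonzero, and their sum is one. Label $y$ by the least $i$ with nonzero degree. This defines a partition $v'$ with $J_{v'}\subset\psi(K)$. By \eqref{eq:comp}, $K$ is an almost minimal set in the sense of Almgren, with gauge $C_1s^2$. Such sets are locally $C^{1,\beta}$ images of a plane, $Y$, or $T$, by Taylor \cite{Ta} (see also David \cite{Da}). Since $K=J_v$ almost everywhere, the two sides of a face carry different labels.
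\end{proof}

\subsection{Stable sequences}

The following inequality, and the idea of its proof, are due to Wang \cite{Wa}.

\begin{lem}\label{lem:wang}
Let $K$ be a Plateau film that separates $O$ and has nonnegative second variation for all fields in $C_c^\infty(O;\R^3)$. Then, for all Lipschitz functions $\varphi$ with compact support in $O$,
\begin{equation}\label{eq:stab}
\int_K|A|^2\varphi^2\le\int_K|\nabla\varphi|^2.
\end{equation}
\end{lem}

\begin{proof}
By logarithmic cutoffs, we may assume that $\varphi$ is smooth and vanishes near the tetrahedral points. A field with normal components $g$ has second variation \cite{Wa}
\[
\int_K\big(|\nabla g|^2-|A|^2g^2\big)-\int_{\text{triple curves}}\sum_{i=1}^3g_i^2\,\vc\kappa\cdot\vc\eta_i,
\]
where $\vc\kappa$ is the curvature vector of the triple curve and the $\vc\eta_i$ are the outer conormals of its three faces.

For each component $W$ of $O\setminus K$, take $g=\varphi$ in the outward direction on the faces of $W$, and $g=0$ on the other faces. These are the normal components of a smooth field. Indeed, they can be matched along the triple curves, since the three suitably oriented normals add up to zero. What is left on one face is a smooth multiple of the normal component of $y_1\partial_{y_1}$, in coordinates in which the other two faces lie in $\{y_1=0\}$ and $\{y_2=0\}$. Now sum over $W$. Each face is counted twice, and the terms on the triple curves cancel because $\sum_i\vc\eta_i=0$.
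\end{proof}

As Wang observes, faces of a stable film may shrink and disappear in a limit, so that \eqref{eq:stab} does not make the limit a Plateau film. We now determine what can happen.

\begin{defn}
Fix $\Lambda$. A \emph{flattening sequence} consists of Plateau films $K_k$, in balls centered at the origin that exhaust $\R^3$, such that $\int_{K_k}|A|^2\to0$ and $K_k$ has area at most $\Lambda s^2$ in each ball of radius $s$ contained in its domain. We denote by $\CC$ the set of varifold limits of flattening sequences.
\end{defn}

The elements of $\CC$ are stationary and integral, by Allard's compactness theorem. The set $\CC$ is closed under rigid motions, dilations, and limits.

For a varifold $V$, let $N_V$ be the matrix-valued measure $\nu\otimes\nu\,\|V\|$. On a Plateau film, every smooth compactly supported matrix field $\Phi$ satisfies
\begin{equation}\label{eq:curl}
\Big|\int\curl\Phi:dN_K\Big|\le C\int_K|A|\,|\Phi|,
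\end{equation}
where the curl acts on rows. To see this, apply Stokes' theorem to the field $\Phi^T\nu$ on each face. If three faces induce the same orientation on a triple curve, their normals add up to zero, so the boundary terms cancel. Cutting off a tetrahedral point at scale $s$ produces an error $O(s)$.

For $V\in\CC$, it follows that $\curl N_V=0$. Since $N_V$ is symmetric and nonnegative,
\[
N_V=D^2F\qquad\text{for a convex function $F$.}
\]
This duality is related to the paired calibrations of Lawlor \& Morgan \cite{LM}. Since $\Delta F=\|V\|$ has quadratic growth, the spherical means of $F$ grow at most linearly, and so $F$ is Lipschitz.

If $V$ is a nonzero cone, we may replace $F$ by its blow-up at the origin, which is the support function $h_P$ of $P:=\partial F(0)$. By Allard \& Almgren \cite{AA}, $V$ is a cone over a finite geodesic net. The function $h_P$ is linear on each of the finitely many complementary regions. Hence $P$ is a polytope, $V=C_P$, and the edges of $P$ have integer lengths. The tangent cone of $C_P$ at $x$ is $C_{P(x)}$, where $P(x):=\partial h_P(x)$ is the face of $P$ in the direction $x$.

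\begin{lem}\label{lem:cones}
If $C_P\in\CC$, then $P$ is equilateral.
\end{lem}

\begin{proof}
Passing to a tangent cone, we may assume that $P$ is a horizontal polygon. Then $C_P$ consists of vertical half-planes, and consecutive ones form the exterior angles of $P$. Let $K_k\to C_P$ be a flattening sequence.

\emph{Step 1: a monotonicity formula.} Let $\psi\in C_c^\infty(\R^3)$ be even and nonnegative. The field $\psi(y)y$ has mean zero, so it equals $-\operatorname{div}\Psi$ for a smooth compactly supported matrix field $\Psi$. Set
\[
m_V(x,s):=s^{-2}\int\Psi\Big(\frac{y-x}s\Big):dN_V(y).
\]
For any polytope $P'$, integration by parts gives $m_{C_{P'}}(0,s)=\int\psi\,h_{P'}$. The matrix field $-2\Psi-(y\cdot\nabla)\Psi-\psi\,y\otimes y$ has compact support and zero divergence. It therefore equals $\curl\Phi$, with $\Phi$ smooth and supported in some ball $B_\ell$. We differentiate $m_K$ in $s$, discard the nonnegative contribution of $\psi\,y\otimes y$, and use \eqref{eq:curl} and the area bound. This gives
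\begin{equation}\label{eq:mono}
s\,\partial_sm_{K_k}(x,s)\ge-\frac Cs\int_{K_k\cap B_{\ell s}(x)}|A|\ge-C\Big(\int_{K_k\cap B_{\ell s}(x)}|A|^2\Big)^{1/2}.
\end{equation}

\emph{Step 2: a good slice.} By the weak maximal inequality, there are $\eta_k\to0$ such that most heights $b_k\in(-1,1)$ satisfy
\begin{equation}\label{eq:slice}
\int_{K_k\cap\{|y_3-b_k|<s\}}|A|^2\le\eta_ks\qquad\text{for all }s>0.
\end{equation}
Let $\Sigma_k$ be the intersection of $K_k$ with the horizontal disk of radius $2$ centered at $(0,0,b_k)$. By Sard's theorem and the coarea formula, we may also require that the disk be transverse to the faces and triple curves, that it miss the tetrahedral points, and that $\int_{\Sigma_k}|A|\to0$.

Let $x_k\in\Sigma_k$ converge to $x$, which lies on $C_P$ by monotonicity. The tangent cone of $K_k$ at $x_k$ is $C_{P_k}$, where $P_k$ is a unit segment or triangle, and we may assume that $P_k\to P_*$. Integrating \eqref{eq:mono} and using \eqref{eq:slice}, we find
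\[
\int\psi\,h_{P_k}\le m_{K_k}(x_k,s)+C(\eta_ks)^{1/2}.
\]
Letting $k\to\infty$ and then $s\to0$ gives $\int\psi\,h_{P_*}\le\int\psi\,h_{P(x)}$. Since $\psi$ is any even nonnegative function, the width of $P_*$ in every direction is at most that of $P(x)$. Thus $P_*$ is horizontal. If $x$ is off the axis, $P_*$ is a segment parallel to the edge $P(x)$.

It follows that the tangent planes of $K_k$ along $\Sigma_k$ become uniformly vertical. So the edges of the planar network $\Sigma_k$ have total curvature tending to zero, and its angles tend uniformly to $120^\circ$. Outside the disk of radius $1/2$, it eventually has no vertices and consists of arcs that are $C^1$-close to the rays cut out by $C_P$.

Each ray is approached by at least one arc. Indeed, let $\chi(y_1,y_2)\ge0$ be a bump function around the point of the ray on the unit circle, and set $I_k(b):=\int_{K_k\cap\{y_3=b\}}\chi\,|\nabla^{K_k}y_3|$. Testing stationarity with the fields $\chi\,g(y_3)e_3$ bounds the essential variation of $I_k$ on $(-1,1)$ by $C\int_{K_k\cap B_3}|\nu_3|$, which tends to zero. The integral of $I_k$ has a positive limit. Hence $I_k>0$ almost everywhere for large $k$, and we may assume that $I_k(b_k)>0$.

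\emph{Step 3: the angles.} Let $\alpha\in(0,\pi)$ be the angle between two consecutive rays. Consider the component of the unit disk minus $\Sigma_k$ that is adjacent to the circular arc between them. Suppose that its boundary has $n$ corners at vertices of $\Sigma_k$, and $n'$ circular arcs of total length $\alpha_k\ge\alpha-o(1)$. Its Euler characteristic $\chi_k$ is at most one, and the Gauss--Bonnet formula reads
\[
2\pi\chi_k=\alpha_k+n'(\pi+o(1))+n(\pi/3+o(1))+o(1).
\]
Thus $\chi_k=n'=1$ and $\alpha_k\to\alpha$. Hence $\alpha=\pi-n\pi/3$ is $60^\circ$ or $120^\circ$.
\end{proof}

\begin{lem}\label{lem:sheets}
If a flattening sequence converges to a plane with multiplicity, then $K_k\cap B_1$ is smooth for large $k$.
\end{lem}

\begin{proof}
Fix a continuous compactly supported $\chi\ge0$ with $\chi(0)>0$, and define the tilt
\[
\tau_V(x,s):=\min_{|n|=1}s^{-2}\int\chi\Big(\frac{y-x}s\Big)\big(1-(\nu\cdot n)^2\big)\,d\|V\|(y).
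\]
If $C_P\in\CC$ and $P$ is not a segment, then $P$ has bounded diameter and, by Lemma~\ref{lem:cones}, contains a unit equilateral triangle. By compactness, $\tau_{C_P}(0,1)\ge2\varepsilon_0$ for some $\varepsilon_0(\Lambda)>0$.

Suppose that $x_k\in K_k\cap B_1$ are singular points. Then $\tau_{K_k}(x_k,0+)\ge2\varepsilon_0$, while $\tau_{K_k}(x_k,s)\to0$ locally uniformly in $s>0$. Let $s_k\to0$ be the largest scale in $(0,1)$ at which the tilt equals $\varepsilon_0$. A subsequence of $(K_k-x_k)/s_k$ converges to some $V\in\CC$ with $\tau_V(0,1)=\varepsilon_0$ and $\tau_V(0,s)\le\varepsilon_0$ for $s\ge1$.

Write $N_V=D^2F$. As $s\to\infty$, $F(sy)/s$ converges to $h_P(y)$, where $P$ contains all values of $\nabla F$. The blow-down $C_P$ belongs to $\CC$ and has tilt at most $\varepsilon_0$, so $P$ is a segment. Then the normal of $V$ is everywhere parallel to $P$, and $\tau_V(0,1)=0$. This is a contradiction.
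\end{proof}

\section{Existence of mountain pass solutions}\label{sec:exist}

Throughout this section, $a_0$ and $a_1$ are separated by a barrier of height $c$. We apply Lemmas~\ref{lem:bridge} and~\ref{lem:def} with $M=c+2$, and we set $C_*:=100(C_0+1)$. The radius $r$ is small, $0<\delta\le r^2$, and the constants $C$ are independent of both.

We write $a\sim b$ if $a$ and $b$ are joined by an $r$-path on which $E<c_r$. By definition, $a_0\not\sim a_1$. We shall assign to each configuration on a nearly optimal path an \emph{exit} below the level $c_r$, and study the place where consecutive exits fail to be equivalent.

\subsection{Critical configurations}

Choose $\varepsilon(r)\in(0,r/2)$ such that motions of size at most $\varepsilon(r)$ change $e_a$ by at most $r^2$ in $C^2(\B)$, whenever $E(a)\le c+1$. Call such motions \emph{short}. Two configurations are \emph{neighbors} if they differ by an $r$-jump, or by a short motion that changes by less than $\delta/4$ the energy of every configuration with $E\le c+1$ to which it applies. Every $r$-path with $E\le c+1$ can be subdivided into a finite sequence of neighbors.

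A \emph{descent} is an operation of one of the following two kinds that lowers the energy by at least $3\delta$:
\begin{itemize}
\item an $r$-jump, whose \emph{support} is its ball;
\item a short motion $\id+tX$, with $X\in C_c^\infty(D\setminus\Gamma;\R^3)$ and the rod fixed, along which $E$ never exceeds its initial value; its support is $\spt X$.
\end{itemize}

\begin{defn}
A configuration $a$ with $E(a)<c_r+\delta$ is placed in the first of the following classes whose condition it meets.
\begin{enumerate}
\item It is \emph{low} if $E(a)<c_r-\delta$. Its exit is $a$.
\item It is \emph{slack} if an $r$-jump leads to energy at most $c_r-C_*r^2$. Its exit is the result of one such jump, which is a descent.
\item It is \emph{rich} if it has two descents whose supports satisfy
\[
\dist(U_1,U_2)>\min\{\diam U_1,\diam U_2\}+5r.
\]
Its exit is the result of one of them.
\item It is \emph{steep} if $\|\nabla_he_a(0)\|\ge\sqrt r$. Its exit is $a^{\xi(a)}$, where $\xi(a):=(-\gamma\nabla_he_a(0),0)$ and $\gamma>0$ is a small constant depending only on $\B$ and the bounds of Lemma~\ref{lem:def}.
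\item Otherwise it is \emph{$(r,\delta)$-critical}.
\end{enumerate}
\end{defn}

A steep or critical configuration is neither low nor slack. By Lemma~\ref{lem:bridge}(i), it satisfies
\begin{equation}\label{eq:light}
\ha^2(J_u\cap\overline B_r(x))\le Cr^2\qquad\text{for all }x.
\end{equation}

\begin{lem}\label{lem:local}
If each of two neighbors $a,b$ is low, slack, or rich, their exits are equivalent.
\end{lem}

\begin{proof}
Suppose first that $a$ and $b$ differ by a jump in a ball $B$. Write $a_U$ for the result of a descent with support $U$. We use two facts. Two descents of one configuration with disjoint supports have equivalent results, since each can be performed after the other. A descent of $b$ whose support $U$ misses $B$ is also a descent of $a$, and $a_U\sim b_U$.

If both configurations are low, then $a\sim b$. If $a$ is low and $b$ is rich, one of the two supports $U$ of $b$ misses $B$, and $a\sim a_U\sim b_U$.

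Let $b$ be rich, with supports $U_1,U_2$, and let $a$ be slack or rich. If $a$ is slack, let $U$ be the ball of its jump. If $a$ is rich, assume by symmetry that the smallest of the four diameters is that of a support $U$ of $a$. In both cases $\diam U+2r<\dist(U_1,U_2)$. If $U$ meets $B$, some $U_i$ misses $U\cup B$, and $a_U\sim a_{U_i}\sim b_{U_i}$. If $U$ misses $B$, some $U_i$ misses $U$, and $a_U\sim b_U\sim b_{U_i}$.

Finally, let $b$ be slack, with exit $b'$, and let $a$ be low or slack. If $a$ is slack, let $a'$ be its exit. If $a$ is low, note that it agrees with $b'$ outside two balls of radius $r$. Apply Lemma~\ref{lem:bridge}(i) in the one in which $a$ has more area. The result $a'$ satisfies
\[
E(a')\le\tfrac12\big(E(a)+E(b')\big)+C_0r^2\le c_r-C_*r^2/4,
\]
so $a\sim a'$. In both cases $a'$ and $b'$ have energy at most $c_r-C_*r^2/4$ and agree outside three balls of radius $2r$. Lemma~\ref{lem:bridge}(ii) gives $a'\sim b'$.

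If $a$ and $b$ differ by a motion, argue in the same way with $B=\emptyset$. An operation on one of them is applied to the other by following the motion, operating, and coming back. This alters energies by less than $\delta/2$ and diameters by less than $r$, which the margins in the definitions absorb.
\end{proof}

\begin{lem}\label{lem:transfer}
Let $a$ be steep or critical, and let $b$ be a neighbor with $E(b)<c_r+\delta$. Let $b^*$ be either $b$ or, if $b$ is low, slack, or rich, its exit. Then $\|e_a-e_{b^*}\|_{C^2(\B)}\le Cr^2$. Moreover, for each $\zeta\in\B$, the configurations $a^\zeta$ and $(b^*)^\zeta$ are joined by an $r$-path on which $E\le e_a(\zeta)+Cr^2$.
\end{lem}

\begin{proof}
We pass from $a$ to $b^*$ by at most two operations, through energies at most $E(a)+2\delta$. Consider a jump. By \eqref{eq:light}, the film has area at most $Cr^2$ in its ball, both before and after. Hence the jump changes $e$ by at most $Cr^2$ in $C^2(\B)$. The images of the two configurations under $\phi^\zeta$ agree outside a ball of radius $2r$, and Lemma~\ref{lem:bridge}(ii) joins them. A short motion $t\mapsto a(t)$ changes $e$ by at most $r^2$, and $t\mapsto a(t)^\zeta$ is the required path.
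\end{proof}

\begin{lem}\label{lem:flip}
For small $r$, critical configurations exist. Moreover, however exits are assigned to them, some critical configuration has a neighbor, of energy less than $c_r+\delta$, whose exit is not equivalent to its own.
\end{lem}

\begin{proof}
We first extend Lemma~\ref{lem:local} to a steep $a$ and a noncritical neighbor $b$. Set $g:=\nabla_he_a(0)$ and $\xi:=\xi(a)$. For $e=e_a$ or $e=e_{b^*}$ and $0\le t\le1$, if $\gamma$ and $r$ are small,
\[
\frac d{dt}e(t\xi)\le-\gamma\|g\|^2+Cr^2\gamma\|g\|+C\gamma^2\|g\|^2\le-\frac{\gamma r}2.
\]
This gain exceeds all errors of order $r^2$. If $b$ is low, slack, or rich, with exit $b^*$, Lemma~\ref{lem:transfer} gives $b^*\sim(b^*)^\xi\sim a^\xi$. If $b$ is steep, then $\|\xi(b)-\xi\|\le Cr^2$, and $b^{\xi(b)}\sim b^\xi\sim a^\xi$.

Now subdivide an $r$-path from $a_0$ to $a_1$ with $E<c_r+\delta$ into neighbors. Its ends are low and $a_0\not\sim a_1$, so two consecutive exits are not equivalent. One of the two configurations must be critical.
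\end{proof}

\subsection{Passage to the limit}

Let $Z_r\subset\mathcal Z_M$ be the set of limits of profiles of $(r,\delta_j)$-critical configurations with $\delta_j\to0$. By compactness, we can choose $\delta(r)\le r^2$ so that every $(r,\delta(r))$-critical profile lies within distance $r$ of $Z_r$. Let $Z$ be the set of limits of $(r,\delta(r))$-critical profiles along sequences $r\to0$. It is compact and nonempty.

\begin{lem}\label{lem:Z}
Every $(w,V)\in Z$ is an equilibrium of energy $c$ with the following properties.
\begin{enumerate}
\item[(i)] $\|V\|(\Gamma)=0$. Outside a relatively closed set of Hausdorff dimension at most one, $\spt V\setminus\Gamma$ is a smooth embedded minimal surface. Each tangent cone at each point of $\spt V\setminus\Gamma$ is $C_P$ for an equilateral polytope $P$.
\item[(ii)] If the covering of $a_0$ is universal, $\spt V$ meets every noncontractible loop in $\R^3\setminus\Gamma$.
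\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: fixed $r$.} Let $(w,V)\in Z_r$ be the limit of critical configurations $a_j$. Let $\rho_j$ be the infimum of the diameters of the supports of descents of $a_j$. Let $p_j$ be a point of a support of diameter less than $\rho_j+r$. If there is no descent, set $\rho_j=\infty$ and $p_j=0$. Since $a_j$ is not rich,
\begin{equation}\label{eq:supports}
\text{the support of each descent of $a_j$ has diameter at least $\rho_j$ and meets $\overline B_{2\rho_j+7r}(p_j)$.}
\end{equation}
We may assume that $\rho_j\to\rho\in[0,\infty]$ and $p_j\to p$. For large $j$, no jump in a ball disjoint from $B_{12r}(p)$ is a descent. If $\rho>2r$, no jump at all is a descent.

Let $X$ be a smooth field supported in an $r$-ball in which no jump is a descent. Assume that $X$ is \emph{inward}, that is, $X(y)\cdot y\le0$ on $\partial D$, and let $\phi_t$ be its flow. Keeping the rod fixed, transport $u_j$ by lifting the flow lines, almost all of which avoid $\Gamma_j$. This is an $r$-jump. The new film is contained in the union of $\phi_t(J_{u_j})$ and the strip $\bigcup_{0\le t'\le t}\phi_{t'}(\Gamma_j)$. Hence
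\[
\ha^2(J_{u_j})\le\ha^2(\phi_t(J_{u_j}))+t\int_{\Gamma_j}|X\times\vc t|+O(t^2)+3\delta_j.
\]
Letting $j\to\infty$ and then $t\downarrow0$ gives $\delta V(X)\ge-\int_\Gamma|X\times\vc t|$. By a partition of unity, this holds for all inward fields that vanish on $B_{15r}(p)$. Cutting off near $p$ at scale $r$ and using \eqref{eq:light}, we obtain, for every inward field,
\begin{equation}\label{eq:force}
\delta V(X)\ge-\int_\Gamma|X\times\vc t|-Cr\|X\|_{C^1}.
\end{equation}

Lemma~\ref{lem:almost}, with $C_1=0$, now applies in $D\setminus(\Gamma\cup\overline B_{15r}(p))$, and in $D\setminus\Gamma$ if $\rho>2r$. There $V$ is a Plateau film that separates balls and shells.

Suppose that $V$ has negative second variation for some $X\in C_c^\infty(D\setminus\Gamma;\R^3)$. After scaling $X$, the motions $\id\pm tX$ are short, and the area of $(\id+tX)(J_{u_j})$ is uniformly concave in $t\in[-1,1]$ for large $j$. One of the two motions is then a descent. By \eqref{eq:supports}, the second variation is therefore nonnegative whenever $\spt X$ has diameter less than $\rho$ or misses $\overline B_{2\rho+8r}(p)$.

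\emph{Step 2: equilibrium.} Now let $z=(w,V)\in Z$. It is the limit of profiles of $(r_k,\delta(r_k))$-critical configurations $a_k$, and also of elements $(w_k,V_k)\in Z_{r_k}$. Since $a_k$ is not steep, Lemma~\ref{lem:def} shows that its shape converges strongly and that $\nabla_he_z(0)=0$. In particular, $E(z)=c$.

The varifold $V$ satisfies \eqref{eq:force} without the error term. Take $X(y)=-\chi(|y|)y$, with $\chi$ nondecreasing and vanishing exactly on $[0,L/2]$. This field vanishes on $\Gamma$, and we get $\int\chi(|y|)\,d\|V\|\le0$. So $\spt V\subset\overline B_{L/2}$, the restriction to inward fields disappears, and
\begin{equation}\label{eq:strong}
|\delta V(X)|\le\int_\Gamma|X\times\vc t|\qquad\text{for all }X.
\end{equation}
This is the strong stationarity of Ekholm, White \& Wienholtz \cite{EWW}. It provides the force $\vc f$, and $\nabla_he_z(0)=0$ becomes the equation for the rod.

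For $x\in\Gamma$, the H\"older continuity of $\vc t$ gives $\int_{\Gamma\cap B_s(x)}|(y-x)\times\vc t|\le Cs^{5/2}$. Testing \eqref{eq:strong} with radial fields shows that $s^{-2}\|V\|(B_s(x))+C\sqrt s$ is nondecreasing for small $s$. Thus $V$ has finite density at every point. Hence it has no atoms, and $\|V\|(\Gamma)=0$.

\emph{Step 3: regularity.} Let $\rho_k$ and $p_k$ be associated with $V_k$ by Step 1. Along a subsequence, $p_k\to p$, and either $\inf\rho_k>0$ or $\rho_k\to0$. Let $x\in D\setminus\Gamma$, with $x\ne p$ in the second case. By Step 1 and Lemma~\ref{lem:wang}, in a fixed ball about $x$ the varifolds $V_k$ are eventually Plateau films $K_k$ that satisfy \eqref{eq:stab}. Together with Step 2, this shows that $V$ is integral. By monotonicity and a logarithmic cutoff,
\begin{equation}\label{eq:log}
\limsup_k\int_{K_k\cap B_s(x)}|A|^2\le\frac C{|\log s|}\qquad\text{for small }s.
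\end{equation}
A diagonal argument shows that every tangent cone of $V$ at $x$ belongs to $\CC$, for a suitable $\Lambda$. Lemma~\ref{lem:cones} applies to it.

If one of these cones is a plane with multiplicity, then $K_k$ is smooth in a fixed ball about $x$ for large $k$. Otherwise we could choose the diagonal sequence so as to contradict Lemma~\ref{lem:sheets}. Schoen's curvature estimate for stable two-sided minimal surfaces \cite{Sc} then shows that $V$ is smooth and embedded near $x$. By dimension reduction \cite{Si}, the points with no planar tangent cone form a set of dimension at most one.

It remains to consider a tangent cone $V'$ at $p$, when $\rho_k\to0$ and $p\in\spt V\setminus\Gamma$. Inequality \eqref{eq:stab} holds eventually on each small shell about $p$. A two-sided logarithmic cutoff gives \eqref{eq:log} with $B_s(x)$ replaced by $B_{\sqrt s}(p)\setminus B_{s^2}(p)$. So $\curl N_{V'}=0$ off the origin, and hence everywhere, since $\|V'\|(B_s)=O(s^2)$. As before, $V'=C_P$. Each two-dimensional face of $P$ corresponds to a tangent cone of $V'$ at a point other than the origin, and that cone belongs to $\CC$. Hence $P$ is equilateral.

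\emph{Step 4: spanning.} Suppose that a loop misses $\Gamma\cup\spt V$. Cover it by a closed chain of overlapping balls in which the area of $J_{u_k}$ tends to zero. By the relative isoperimetric inequality, for large $k$ one phase fills almost all of each ball. These phases agree on the overlaps, so the loop has a closed lift. If the covering is universal, the loop is contractible in the complement of the midline of $a_k$. That midline is carried to $\Gamma$ by a diffeomorphism that tends to the identity, so the loop is contractible in $\R^3\setminus\Gamma$.
\end{proof}

\begin{thm}[Main existence result]\label{thm:main}
Let two configurations be separated by a barrier of height $c$. Then there is an equilibrium $(w,V)$ of energy $c$ that has properties {\rm(i)} and {\rm(ii)} of Lemma~\ref{lem:Z} and the following ones.
\begin{enumerate}
\item[(iii)] Its Morse index is at most one. If the index is one, $V$ is a Plateau film in $\R^3\setminus\Gamma$.
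\item[(iv)] Whatever the index, $V$ is a Plateau film in $\R^3\setminus\Gamma$ if $\Gamma$ has total curvature less than $4\pi$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that no element of $Z$ satisfies (iii). Then each of them has positive index. By Lemma~\ref{lem:def}(ii) and compactness, there are $\lambda>0$ and a finite set $\mathcal F=-\mathcal F\subset\frac12\B$ with the following property. For small $r$, every $(r,\delta(r))$-critical $a$ satisfies
\begin{equation}\label{eq:concave}
\frac{d^2}{dt^2}e_a(t\zeta)\le-2\lambda\quad\text{on }[-1,1]
\end{equation}
for some $\zeta\in\mathcal F$. We take $a^\zeta$ as its exit.

By Lemma~\ref{lem:flip}, there are $r_k\to0$, critical configurations $a_k$, and neighbors $b_k$ whose exits are not equivalent to those of $a_k$. Passing to a subsequence, the profiles of $a_k$ converge to $z=(w,V)\in Z$, and their exits are $a_k^\zeta$ with $\zeta$ fixed. We have $e_z(0)=c$ and $de_z(0)=0$, and $e_{a_k}\to e_z$ in $C^2$ on finite-dimensional subspaces. Call $\zeta'\in\mathcal F$ \emph{good} if \eqref{eq:concave} holds for $e_z$ and $\zeta'$. Then $e_z(t\zeta')\le c-\lambda t^2$. Both $\zeta$ and $-\zeta$ are good.

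\emph{Step 1: along a subsequence, the exit of $b_k$ is equivalent to $a_k^{\zeta'}$ for a fixed good $\zeta'$.}
Suppose that $b_k$ is critical, with exit $b_k^{\zeta'}$. By Lemma~\ref{lem:transfer}, $\zeta'$ is good and $b_k^{\zeta'}\sim a_k^{\zeta'}$, since $c_{r_k}\to c$.

Otherwise the exit has the form $(b_k^*)^{\xi_k}$, with $b_k^*$ as in Lemma~\ref{lem:transfer}. Here $\xi_k=0$ unless $b_k$ is steep, and in that case $\|\xi_k\|\le C\sqrt{r_k}$ because $a_k$ is not steep. For large $k$, the function $t\mapsto e_{b_k^*}(\xi_k+t\zeta)$ has second derivative at most $-\lambda$ on $[-1,1]$, and its value at $0$ is less than $c_{r_k}$. It decreases in one of the two directions $\zeta'=\pm\zeta$, and drops by at least $\lambda/2$. Therefore
\[
(b_k^*)^{\xi_k}\sim(b_k^*)^{\xi_k+\zeta'}\sim(b_k^*)^{\zeta'}\sim a_k^{\zeta'}.
\]
To reach a contradiction, it now suffices to show that $a_k^\zeta\sim a_k^{\zeta'}$ for infinitely many $k$.

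\emph{Step 2: index at least two.} There is a finite-dimensional subspace, containing $\zeta$ and $\zeta'$, on which $d^2e_z(0)$ has index at least two. The set where such a form is negative is path connected. Join $\zeta$ to $\zeta'$ by a path $\zeta_\theta$ in this set. For small $t_1>0$, go radially from $\zeta$ to $t_1\zeta$, follow $t_1\zeta_\theta$, and go radially to $\zeta'$. On this compact path $e_z<c$. Hence $e_{a_k}<c_{r_k}$ on it for large $k$, and $a_k^\zeta\sim a_k^{\zeta'}$.

\emph{Step 3: failure of Plateau's laws.} In the remaining case, $V$ is not a Plateau film in some ball $\Omega\Subset D\setminus\Gamma$. Let $C_1$ and $s_1$ be constants to be chosen. By Lemma~\ref{lem:almost}, there are a closed ball $B\subset\Omega$ of radius $s<s_1$ and, along a subsequence, modifications $\tilde a_k$ of $a_k$ in $B$ with
\[
E(\tilde a_k)\le E(a_k)-C_1s^4.
\]
By monotonicity for $V$, both films have area at most $Cs^2$ in $B$ for large $k$, with $C$ independent of $B$. The area factors of $\phi^{t\zeta}$ differ from one by at most $Ct$. So there is $C_2$, independent of $B$ and $C_1$, such that for $0\le t\le1$
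\[
e_{\tilde a_k}(t\zeta)\le e_{a_k}(t\zeta)-C_1s^4+C_2ts^2\le c-\lambda t^2+C_2ts^2-C_1s^4+o(1).
\]
With $C_1:=1+C_2^2/(2\lambda)$, the right-hand side is at most $c-\lambda t^2/2-s^4+o(1)$. Hence $\tilde a_k\sim\tilde a_k^\zeta$ for large $k$.

The configurations $\tilde a_k^\zeta$ and $a_k^\zeta$ have energy at most $c-\lambda/2+o(1)$ and agree outside a ball of radius $2s$. If $2s_1\le s_0$ and $16C_0s_1^2\le\lambda$, Lemma~\ref{lem:bridge}(ii) shows that they are equivalent. The same argument applies to $\zeta'$. Thus $a_k^\zeta\sim\tilde a_k\sim a_k^{\zeta'}$. This contradiction shows that some element of $Z$ satisfies (iii).

\emph{Step 4: small total curvature.} We follow \cite{EWW}. For $x\notin\Gamma$ and small $s$, test \eqref{eq:strong} with approximations of $X(y)=(y-x)/\max\{|y-x|,s\}^2$. Its tangential divergence is $2/s^2$ in $B_s(x)$ and is nonnegative outside. Hence
\[
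\frac{2\|V\|(B_s(x))}{s^2}\le\int_\Gamma\frac{|(y-x)\times\vc t|}{|y-x|^2}.
\]
The right-hand side is the length of the radial projection of $\Gamma$ to the unit sphere about $x$, which is at most the total curvature \cite[Theorem 1.1]{EWW}. So all densities off $\Gamma$ are less than two. Each tangent cone is then a cone over a geodesic net of multiplicity one, with only triple vertices and length less than $4\pi$. In Heppes' list of such nets (see \cite{Ta}), only those of the plane, $Y$, and $T$ are this short. Near a point with one of these tangent cones, a stationary integral varifold is a $C^{1,\beta}$ image of the cone. This is Allard's theorem for the plane, Simon's \cite{Si93} for $Y$, and that of Colombo, Edelen \& Spolaor \cite{CES} for $T$. This proves (iv).
\end{proof}

The hypothesis of the theorem can be checked on the reduced functional.

\begin{cor}
Let $w_0$ be a strict local minimizer of $\EKP$ in $\Q$. Suppose that the component of $\Q$ containing $w_0$ contains another shape $w_1$ with $\EKP(w_1)\le\EKP(w_0)$. Then there is an equilibrium with properties {\rm(i)--(iv)}, whose film meets every noncontractible loop and whose energy exceeds $\EKP(w_0)$.
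\end{cor}

\begin{proof}
The least area is finite, by the construction in Lemma~\ref{lem:bridge}. It is weakly continuous on each $\Q_M$, because $\id+\Ext_w(\vc x[w']-\vc x[w])$ carries $\Gamma[w]$ to $\Gamma[w']$. Fix a small $\rho<\|w_1-w_0\|$. We claim that the infimum of $\EKP$ on $\{w\in\Q:\|w-w_0\|=\rho\}$ exceeds $\EKP(w_0)$. Otherwise, by lower semicontinuity and strict minimality, a minimizing sequence would converge weakly to $w_0$. Convergence of the energies would make the convergence strong, which is impossible.

Choose configurations with shapes $w_0$ and $w_1$, universal coverings, and energies below this infimum. Every $r$-path between them crosses the sphere, so $c$ exceeds both energies. Composing maps of the form above turns a path from $w_0$ to $w_1$ in $\Q$ into a motion. After a deck transformation, the two resulting sections over $w_1$ agree outside $D$. Lemma~\ref{lem:bridge}(ii), with $s=s_0$, then gives $c<\infty$. Theorem~\ref{thm:main} applies.
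\end{proof}

\section{Concluding remarks}

The height of every energy barrier of the slender Kirchhoff--Plateau problem is attained by an equilibrium of the coupled system. The bound $|\vc f|\le1$ also shows that, in the usual situation, this is not a known film counted several times. Suppose that $V$ is carried by a Plateau film, each of whose components ends on some arc of $\Gamma$ as the only sheet there, and is $C^1$ up to that arc. The multiplicity is constant on each component, by the constancy theorem and the balance of forces at triple curves. On the arc it equals $|\vc f|$, so it is at most one.

The proofs remain valid if the rod is frozen. One takes $h=0$ and $X\in C_c^\infty(D\setminus\Gamma;\R^3)$ in Lemma~\ref{lem:def}, and there are then no steep configurations. In this case, properties (i)--(iii) also hold for frames made of finitely many $C^2$ arcs, such as those of Plateau's experiments. Indeed, the geometry of $\Gamma$ enters only in the proof that $\|V\|(\Gamma)=0$, which is unchanged, and in Lemma~\ref{lem:bridge}, where one cuts along the surface swept by translating the whole frame in a direction nowhere tangent to it.

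We have not excluded that the equilibrium has index zero. In that case the theorem allows multiple sheets, angles of $60^\circ$, and vertices such as that of the cone over the edges of a cube. We expect this to be exceptional, but we have not proved that it is absent for generic data. The structure of the film at the rod, and the extension to thick rods in self-contact, are also not addressed here.

\end{document}
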